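\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[Minimum-area triangles]{Minimum-area triangles \\
  determined by lines and by points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We show that $n$ lines in the plane can form at least $n^2/5-2$ triangles of
minimum area. This disproves the conjecture of Dam\'asdi,
Mart\'\i nez-Sandoval, Nagy, and Nagy that a grid with $(1/6+o(1))n^2$ such
triangles is optimal. For the largest number of minimum-area triangles
spanned by $n$ points, Dumitrescu, Sharir, and T\'oth gave the lower bound
$(6/\pi^2-o(1))n^2$, coming from the square grid, and the upper bound
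$\frac23(n^2-n)$. We prove that neither constant is the true one: for large
$n$, the maximum lies between $0.608n^2$ and $\frac{19}{29}(n^2-n)$.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

If $n$ lines in the plane have just three different directions, then they
form at most $n^2/6+1/2$ triangles of any given area. Indeed, the lines of
the three parallel families can be labelled with real numbers $a,b$, and $c$
so that the area of a triangle is proportional to $(a+b-c)^2$, and it remains
to count the solutions of two linear equations; see Corollary~\ref{c:three}
below. The main term is attained by a triangular or a hexagonal grid, and the
triangles in question are then the smallest ones in the arrangement.
(Throughout, all triangles are non-degenerate.)

Can one get more triangles of the smallest area by using more directions?
Denote by $\ell(n)$ the largest number of minimum-area triangles formed by
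$n$ lines. Dam\'asdi, Mart\'\i nez-Sandoval, Nagy, and Nagy
\cite[Section~3.1]{b:dmnn} showed that
  $$ \Big(\frac16-o(1)\Big)n^2 \le \ell(n) \le \frac13\,n^2, $$
and conjectured that the grid giving the lower bound is optimal for all large
$n$. We settle this conjecture in the negative; it fails already in the main
term.

\begin{theorem}\label{t:lines}
For every $n\ge 3$ we have $\ell(n)\ge n^2/5-2$. Moreover, this many
minimum-area triangles, all congruent to each other, can be formed by $n$
lines with rational equations and slopes in $\{0,\infty,1,-1\}$.
\end{theorem}

A line meeting the interior of a triangle cuts a smaller triangle off it.
Therefore every minimum-area triangle is a face of the arrangement, and we
obtain

\begin{corollary}\label{c:faces}
For every $n\ge 3$, there is an arrangement of $n$ lines with at least
$n^2/5-2$ pairwise congruent triangular faces.
\end{corollary}

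Congruent triangular faces were studied by Zamfirescu \cite{b:z}. As noted in
\cite{b:dmnn}, his arrangements outdo the grids for some small $n$, and we
claim no novelty for the small instances of our construction. Asymptotically,
the best earlier lower bound known to us for this problem is again
$(1/6-o(1))n^2$.

By the \emph{type} of a triangle we mean the set of directions of its three
sides. The next statement shows that Theorem~\ref{t:lines} is sharp, up to an
additive constant, within the class of arrangements from which it is drawn.

\begin{proposition}\label{p:two}
In any arrangement of $n$ lines, at most $n^2/5+1$ triangles have a given
area and belong to one of two given types. In particular, $n$ lines with
rational equations and slopes in $\{0,\infty,1,-1\}$ form at most $n^2/5+1$
triangles of any given area.
\end{proposition}

The corresponding problem for points is older, and goes back to Erd\H os and
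Purdy \cite{b:ep}. Let $t(n)$ be the largest number of minimum-area triangles
spanned by $n$ points in the plane. Bra\ss, Rote, and Swanepoel \cite{b:brs}
proved that $t(n)$ has order $n^2$, and Dumitrescu, Sharir, and T\'oth
\cite[Theorem~3]{b:dst} established the estimates
\begin{equation}\label{e:dst}
  \Big(\frac6{\pi^2}-o(1)\Big)n^2 \le t(n) \le \frac23\,(n^2-n),
\end{equation}
which, to our knowledge, have not been improved since. The coefficient
$6/\pi^2=0.60792\ldots$ is that of the square grid, and it is the natural
guess for the true value. It turns out, however, that a lattice set with only
sixteen rows does slightly better.

\begin{theorem}\label{t:lower}
For all sufficiently large $n$ we have $t(n)>0.608n^2$. Consequently, the
square grid is not asymptotically optimal.
\end{theorem}

Our last result, which takes most of the work, lowers the other coefficient
in \eqref{e:dst} to $19/29=0.6551\ldots$

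\begin{theorem}\label{t:upper}
For every $n\ge 3$ we have $t(n)\le\frac{19}{29}\,(n^2-n)$.
\end{theorem}

We do not determine the asymptotics of either $\ell(n)$ or $t(n)$. We know of
no arrangement of lines which improves on the coefficient $1/5$, and one may
ask whether $\ell(n)=(1/5+o(1))n^2$. For points, there is no reason to
believe that either of our two coefficients is best possible.

Section~\ref{s:prep} collects some auxiliary inequalities.
Theorem~\ref{t:lines} and Proposition~\ref{p:two} are proved in
Section~\ref{s:lines}, and Theorems~\ref{t:lower} and~\ref{t:upper} in
Sections~\ref{s:lower} and~\ref{s:upper}. These three sections are
independent of each other.

\section{The proofs: preparations}\label{s:prep}

For real $s,r\ge 0$, let
  $$ F(s,r) := \int_0^s \min\{r,u\}\,du
       = \begin{cases}
           sr-r^2/2 &\text{if}\ r\le s, \\
           s^2/2    &\text{if}\ r\ge s.
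         \end{cases} $$
As the integral shows, $F$ is non-decreasing and concave in $r$, and
superadditive in $s$. Also,
\begin{equation}\label{e:F}
  F(s,r)\le\frac16\,(s+r)^2 \quad\text{and}\quad
                                       2F(s,r)\le\frac15\,(s+2r)^2.
\end{equation}
For $r\le s$ these inequalities reduce to $(s-2r)^2\ge 0$ and
$(s-3r)^2\ge 0$, respectively, and for $r\ge s$ they are immediate.

The following estimate belongs to the rearrangement inequalities going back
to Gabriel \cite{b:g}. We use the argument of Lev and Pinchasi
\cite[Lemma~2]{b:lp}.

\begin{lemma}\label{l:count}
If $A,B$, and $C$ are finite sets of real numbers, then the equation $a+b=c$
has at most $\frac12\,F(|A|+|B|,|C|)+\frac14$ solutions with $a\in A$,
$b\in B$, and $c\in C$.
\end{lemma}

\begin{proof}
Write $s:=|A|+|B|$ and $r:=|C|$, and suppose that $A$ and $B$ are non-empty.
There are $s-1$ pairs $(a,b)$ with $a=\min A$ or $b=\max B$, and their sums
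are pairwise distinct. Hence, deleting $\min A$ from $A$ and $\max B$ from
$B$ destroys at most $\min\{r,s-1\}$ solutions. Iterating, we bound the
number of solutions by the sum of $\min\{r,j\}$ over the positive integers
$j=s-1,s-3,\ldots$ Each summand equals
$\frac12\int_{j-1}^{j+1}\min\{r,u\}\,du$, except that for $j=r$ it exceeds
this quantity by $1/4$.
\end{proof}

\begin{corollary}\label{c:three}
Three families of parallel lines of sizes $p,q$, and $r$ form at most
$F(p+q,r)+\frac12$ triangles of any given area.
\end{corollary}

\begin{proof}
We may assume that the three directions are distinct. There are then linear
forms $f_1$ and $f_2$ such that the lines of the three families have the
equations $f_1=a$, $f_2=b$, and $f_1+f_2=c$. The area bounded by three such
lines is a fixed multiple of $(a+b-c)^2$. Prescribing it amounts to requiring
that $a+b=c\pm\eps$ with a fixed $\eps>0$, and we apply Lemma~\ref{l:count}
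once for each sign.
\end{proof}

Along with \eqref{e:F}, this gives the estimate quoted at the beginning of
the paper.

The remaining lemma is needed for Theorem~\ref{t:upper} only.

\begin{lemma}\label{l:ineq}
Let $m,p$, and $q$ be positive integers, and suppose that $0\le\beta\le p$
and $0\le\gamma\le q$. Then
\begin{gather}
  (p-q)^2+\beta q+\gamma p
     \le 3\big((p-m)^2+\beta m\big)+3\big((q-m)^2+\gamma m\big),
                                                          \label{e:i} \\
  p(p-1) \le 3(p-m)^2+\frac32\,m(m-1),                    \label{e:ii} \\
  \frac32\,m(m-1)+q(q-1) \le 3\big((q-m)^2+(m-1)q\big).   \label{e:iii}
\end{gather}
\end{lemma}

\begin{proof}
Put $x:=p-m$ and $y:=q-m$. As $(p-q)^2\le 2x^2+2y^2$, for \eqref{e:i} it is
enough to check that neither $\beta(y-2m)$ nor $\gamma(x-2m)$ exceeds
$(x^2+y^2)/2$. By symmetry, we consider the former, and we may assume that
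$y>2m$. Then $x+y-m=p+(y-2m)>0$, and so
  $$ \beta(y-2m) \le p(y-2m) \le \frac14\,(x+y-m)^2
                     \le \frac14\,(x+y)^2 \le \frac12\,(x^2+y^2). $$

Next,
  $$ p(p-1)-3x^2 = m(m-1)+(2m-1)x-2x^2 \le \frac32\,m(m-1)+\frac18, $$
and \eqref{e:ii} follows since both of its sides are integers.

Finally, the right-hand side of \eqref{e:iii} minus the left-hand side is
  $$ 2q^2-(3m+2)q+\frac32\,m(m+1). $$
The discriminant of this polynomial in $q$ is $4-3m^2$, which is negative for
$m\ge 2$. For $m=1$ the polynomial is $(q-1)(2q-3)$, which is non-negative at
all integers.
\end{proof}

\section{Proof of Theorem \ref{t:lines} and Proposition \ref{p:two}}
\label{s:lines}

\begin{proof}[Proof of Theorem \ref{t:lines}]
We select our lines among
  $$ x=a,\quad y=b,\quad x+y=c,\quad x-y=d
       \qquad \big(a,b\in\Z,\ c,d\in\Z+\tfrac12\big). $$
A triangle with a horizontal and a vertical side is an isosceles right
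triangle with legs of length $|a+b-c|$ or $|a-b-d|$. This length is half an
odd integer; hence the area is at least $1/8$, with equality exactly when the
length is $1/2$. Any other triangle has two diagonal sides, which meet at the
point $\big((c+d)/2,(c-d)/2\big)$. The distance $h$ from this point to the
third side is a positive multiple of $1/2$, and the area is $h^2\ge1/4$.
Thus, no triangle has area below $1/8$, and all triangles of area $1/8$ are
congruent.

Take the $2k$ lines $x=a$ and $y=b$ with $1\le a,b\le k$. The numbers of
pairs $(a,b)$ with $a+b=2,3,\ldots,2k$ are $1,2,\ldots,k,\ldots,2,1$,
respectively. A line $x+y=c$ yields one triangle of area $1/8$ for each pair
with $a+b=c\pm\frac12$. Therefore, the lines with
$c=\frac32,\frac52,\ldots,2k+\frac12$ yield
  $$ 1,\ 3,\ \ldots,\ 2k-1,\ 2k-1,\ \ldots,\ 3,\ 1 $$
such triangles, respectively. For $0\le r\le 2k$, the best $r$ of these lines
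yield $2kr-\lceil r^2/2\rceil$ triangles in total. By symmetry, the same is
true of the lines $x-y=d$.

Now let $k$ be an integer nearest to $0.3n$; since $n\ge 3$, we have
$2k<n\le 6k$. Write $n-2k=r_1+r_2$ with integers $r_1$ and $r_2$ differing by
at most $1$, and take the best $r_1$ lines of one diagonal family and the
best $r_2$ lines of the other. We have
  $$ \lceil r_1^2/2\rceil+\lceil r_2^2/2\rceil
                                      \le \frac14\,(n-2k)^2+\theta, $$
where $\theta=1$ for $n$ even, and $\theta=3/4$ for $n$ odd. Hence our $n$
lines form at least
  $$ 2k(n-2k)-\frac14\,(n-2k)^2-\theta
                             = \frac15\,n^2-5(k-0.3n)^2-\theta $$
triangles of area $1/8$, and in any case at least one. As $|k-0.3n|$ is at
most $0.4$ for $n$ even and at most $0.5$ for $n$ odd, the right-hand side is
at least $n^2/5-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:two}]
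We may assume that the two types are distinct. Suppose first that they have
two directions in common. Let $s$ be the total number of lines in these two
directions, and let $r_1$ and $r_2$ be the numbers of lines in the two other
directions. By Corollary~\ref{c:three}, concavity, and \eqref{e:F}, the
number of triangles to be counted is at most
  $$ F(s,r_1)+F(s,r_2)+1 \le 2F\Big(s,\frac{r_1+r_2}2\Big)+1
                                                   \le \frac15\,n^2+1. $$

If the types have at most one direction in common, we apply
Corollary~\ref{c:three} to each of them, with the common family (if any) in
the third place. Let $r_1$ and $r_2$ be the sizes of the third families, and
$s_1$ and $s_2$ the total sizes of the first two, so that
$s_1+s_2+\max\{r_1,r_2\}\le n$. We get the bound
  $$ F(s_1,r_1)+F(s_2,r_2)+1 \le F\big(s_1+s_2,\max\{r_1,r_2\}\big)+1
                                                   \le \frac16\,n^2+1. $$

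For the second assertion, notice that there are four possible types.
Triangles of the two types containing both axis directions have areas of the
form $h^2/2$, and those of the other two types have areas of the form $h^2$,
with $h$ rational. Since $\sqrt2$ is irrational, any given area occurs for at
most two types.
\end{proof}

\section{Proof of Theorem \ref{t:lower}}\label{s:lower}

For a positive integer $N$, let $w_0=w_{15}:=N$ and $w_1=\dots=w_{14}:=2N$,
and consider the set
  $$ P := \{ (x,y)\in\Z^2 \colon 0\le y\le 15,\ 1\le x\le w_y \} $$
of size $30N$. No lattice triangle has area less than $1/2$. As in
\cite{b:dst}, we produce triangles of area $1/2$ by attaching two of them to
a primitive segment.

Suppose that $u,v\in P$ and $v-u=(h,d)$, where $d\ge 2$ and $\gcd(h,d)=1$.
For each choice of the sign there are integers $k$ and $l$ with $0<k<d$ and
$hk-dl=\pm1$. The lattice point $u+(l,k)$ has its ordinate in $[1,14]$, and
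its horizontal distance from the segment $uv$ is $1/d<1$. Its abscissa is
therefore in $[1,2N]$, so that the point belongs to $P$. We obtain two
triangles of area $1/2$, with $u$ as the unique lowest vertex and $v$ as the
unique highest one. The number of such pairs $(u,v)$ in the rows $y=i$ and
$y=i+d$ is $w_iw_{i+d}\,\varphi(d)/d+O(N)$, where $\varphi$ is Euler's
function.

In addition, the rows $y=i$ and $y=i+1$ span
  $$ (w_i-1)w_{i+1}+(w_{i+1}-1)w_i = 2w_iw_{i+1}+O(N) $$
triangles of area $1/2$, each having a horizontal side. All the triangles
listed are distinct.

The sum $\sum_i w_iw_{i+d}$ is equal to $4(15-d)N^2$ for $1\le d\le 14$, and
to $N^2$ for $d=15$. As $\varphi(15)=8$, the set $P$ spans at least
$(8\Sigma+16/15)N^2-O(N)$ triangles of area $1/2$, where
\begin{align*}
  \Sigma &:= \sum_{d=1}^{14} (15-d)\,\frac{\varphi(d)}d \\
    &\phantom{:}= 14+\frac{13}2+8+\frac{11}2+8+3+\frac{48}7+\frac72+4+2
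                          +\frac{40}{11}+1+\frac{24}{13}+\frac37 \\
    &\phantom{:}= \frac{111}2+\frac{51}7+\frac{40}{11}+\frac{24}{13}
                                                             > 68.268.
\end{align*}
It follows that
  $$ 8\Sigma+\frac{16}{15} > 547.21 > 547.2 = 0.608\cdot 30^2. $$
For an arbitrary large $n$, we take $N:=\lfloor n/30\rfloor$ and add to $P$
any $n-30N$ further lattice points. This proves Theorem~\ref{t:lower}.

\section{Proof of Theorem \ref{t:upper}}\label{s:upper}

Let $P$ be a set of $n$ points, not all on a line. By the \emph{size} of a
triangle we mean twice its area. After scaling, the smallest size of a
triangle spanned by $P$ is $1$. Triangles of this size are called
\emph{unit}, and $T$ denotes their number. After a rotation, the points of
$P$ have distinct abscissas. The \emph{long side} of a triangle is the side
joining its leftmost and rightmost vertices.

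We borrow two devices from \cite{b:dst}: counting triangles between
consecutive parallel lines, and assigning a triangle to its long side. The
first gives $3T\le 2n(n-1)$. We keep track of the loss in this inequality,
and show that it is at least $T/19$ by counting the triangles of size $2$ in
two ways.

\subsection*{Rows and strips}

A \emph{row} is a line which meets $P$ and is parallel to a segment joining
two points of $P$. A \emph{strip} is a pair of consecutive parallel rows. A
\emph{flank} is a row together with one of the two open half-planes that it
bounds. The flank is \emph{inner} if this half-plane meets $P$, and
\emph{outer} otherwise. Thus, every strip has two inner flanks $\sig$ and
$\sig'$ facing each other, and every inner flank belongs to exactly one
strip. The points of a flank are the points of $P$ on its row.

If a strip has width $h$, then any two points of either of its flanks are at
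least $1/h$ apart, since they form a triangle with a point of the opposite
flank. A segment joining two consecutive points of such a flank is a
\emph{link} of the flank if its length is exactly $1/h$, and a \emph{break}
otherwise. For an outer flank, all segments joining consecutive points are
breaks. Notice that a segment can be a link of one flank of its row, and a
break of the other. The breaks divide the points of a flank into \emph{runs}.
A point of a flank is \emph{isolated} if it belongs to no link of this flank,
and \emph{interior} if it belongs to two.

For a flank $\sig$, we denote by $m,e,b,s$, and $i$ the numbers of its
points, links, breaks, isolated points, and interior points, respectively;
thus, $m=e+b+1$. The same letters with a prime refer to the opposite flank
$\sig'$. Sums with no range indicated extend over all inner flanks.

If $uvw$ is a unit triangle, then no point of $P$ lies strictly between the
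line $uv$ and its parallel through $w$. Hence, a unit triangle with a marked
side is the same thing as a link of an inner flank together with a point of
the opposite flank, and
\begin{equation}\label{e:3T}
  3T = \sum em'.
\end{equation}
Define the \emph{defect} of an outer flank to be $m(m-1)$, and that of a
strip to be
\begin{equation}\label{e:defect}
  m(m-1)+m'(m'-1)-em'-e'm = (m-m')^2+bm'+b'm.
\end{equation}
Let $\Delta$ be the sum of all defects. Every pair of points of $P$ lies on
exactly two flanks, so the sum of $m(m-1)$ over all flanks, inner and outer,
is $2n(n-1)$. Consequently,
\begin{equation}\label{e:Delta}
  \Delta = 2n(n-1)-3T.
\end{equation}
Our goal is to prove that $T\le 19\Delta$. We write
  $$ E:=\sum e,\quad I:=\sum i,\quad S:=\sum es',\quad R:=\sum eb',\quad
                                   B_1:=\sum_{\sig\colon i\ge 1} b', $$
and we denote by $B$ the total number of breaks of all flanks, inner and
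outer.

\subsection*{Unit triangles}

The \emph{completions} of a triangle $uvw$ are the points $u+v-w$, $v+w-u$,
and $w+u-v$. For $0\le j\le 3$, let $X_j$ be the number of unit triangles
with exactly $j$ completions in $P$, so that $T=X_0+X_1+X_2+X_3$.

If $uv$ is a link of $\sig$ and $w$ is a point of $\sig'$, then the links of
$\sig'$ containing $w$ correspond to those of the two completions
$w\pm(v-u)$ which lie in $P$. Summing over the unit triangles with a marked
side, we get
\begin{equation}\label{e:X}
  S=3X_0+X_1,\qquad \sum ei'=X_2+3X_3,\qquad
                                        \sum 2ee'=2(X_1+2X_2+3X_3).
\end{equation}

We say that a point of $\sig'$ \emph{covers} a link of $\sig$ if its abscissa
is strictly between those of the endpoints of the link. In view of the
spacing of the points of $\sig'$, a link is covered by at most one point.
Assigning to every unit triangle its long side, we see that exactly $T$ links
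are covered. Let $G:=E-T$ be the number of uncovered links. Substituting
$m'=e'+b'+1$ into \eqref{e:3T} gives $3T=\sum ee'+R+T+G$, whence, by
\eqref{e:X},
\begin{equation}\label{e:G}
  G+X_3 = 2X_0+X_1-R \le S-R.
\end{equation}

\begin{claim}\label{m:I}
We have $I\le X_3+2G+B+B_1$.
\end{claim}

\begin{proof}
Call an interior point of $\sig$ \emph{good} if both links containing it are
covered, and the two covering points form a link of $\sig'$.

Suppose that $\sig$ has $i\ge 1$ interior points and $g$ uncovered links. We
show that it has at least $i-g-b'$ good points; for this we may assume that
$g<e$. List the covered links from left to right, and consider the $e-g-1$
pairs of neighbours in this list. Exactly $e-i$ runs of $\sig$ contain a
link, so at most $e-i-1$ of these pairs have their links in different runs.
The covering points also go from left to right, so at most $b'$ of the pairs
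have their covering points in different runs of $\sig'$. Take any of the
remaining pairs, say $L_1$ and $L_2$, with $L_1$ covered by $w$. Then $L_1$
is followed in its run by another link, $w$ is followed in its run by another
point, and the latter covers the former. Hence this next link is $L_2$, and
the common endpoint of $L_1$ and $L_2$ is good. This gives at least
$(e-g-1)-(e-i-1)-b'=i-g-b'$ good points. Altogether, the flanks have at least
$I-G-B_1$ good points.

Now let $u$ be a good point of $\sig$, and let $vw$ be the corresponding link
of $\sig'$. Denote by $\tau$ the other flank of the row of $\sig'$. The pair
$(\tau,vw)$ determines $\sig$, and it also determines $u$, which covers the
link $vw$ of $\sig'$. Therefore, there are at most $B+G$ good points for
which $vw$ is either a break of $\tau$ or an uncovered link of $\tau$.

For any other good point, $vw$ is a link of $\tau$ covered by a point $z$,
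and the strips of $\sig$ and $\tau$ have the same width. Make an
area-preserving affine change of coordinates, respecting the order of the
abscissas, after which $u$ and its two neighbours on $\sig$ are $(1,0)$,
$(0,0)$, and $(2,0)$, while
  $$ v=(\xi,1),\quad w=(\xi+1,1),\quad z=(\zeta,2),
                     \qquad 0<\xi<1,\quad \xi<\zeta<\xi+1. $$
The points $(0,0)$, $v$, and $z$ are either collinear or span a triangle of
size $|2\xi-\zeta|$. As $|2\xi-\zeta|<1$, we conclude that $\zeta=2\xi$. The
three completions of the unit triangle $uvw$ are thus $(0,0)$, $(2,0)$, and
$z$, all of which lie in $P$. This triangle determines $\sig$ and $u$, since
$vw$ is its long side. Hence there are at most $X_3$ good points of this
kind, and $I-G-B_1\le B+G+X_3$.
\end{proof}

\subsection*{Triangles of size $2$}

Call a row \emph{regular} if it belongs to two strips of equal width. If
$\lam$ is a regular row, and the two flanks facing it have $m_-$ and $m_+$
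points and $e_-$ and $e_+$ links, then we let
  $$ K(\lam) := e_-m_+ + e_+m_-. $$
For all other rows we let $K(\lam):=0$, and we denote by $K$ the sum of
$K(\lam)$ over all rows.

\begin{claim}\label{m:K-upper}
We have $K\le 2T+14S-13R+11B+5B_1$.
\end{claim}

\begin{proof}
Let $T_2$ be the number of triangles of size $2$ spanned by $P$.

A link on one side of a regular row and a point on the other side, as counted
by $K$, form a triangle of size $2$ with a marked side. This side contains no
points of $P$ other than its endpoints. Two adjacent links of $\sig$ and a
point of $\sig'$ also form a triangle of size $2$ with a marked side, and now
the midpoint of this side is in $P$. All these marked triangles are distinct.
Since $m'\ge e'+1$ and $\sum ie'=\sum ei'$, we obtain from \eqref{e:X} that
\begin{equation}\label{e:T2-lower}
  3T_2 \ge K+\sum im' \ge K+X_2+3X_3+I.
\end{equation}

To estimate $T_2$ from above, consider the triangles of size $2$ with a given
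long side $uv$, and with the third vertex in the half-plane of a given flank
$\sig$ of the row $uv$. Their third vertices lie on a line parallel to $uv$,
at distance $2/|uv|$ from it. Any two of them form a triangle with $u$, and
hence are at least $|uv|/2$ apart. As their abscissas are strictly between
those of $u$ and $v$, there are at most two such triangles.

If $uv$ is a link of $\sig$, then there is at most one, for the row of
$\sig'$ is at distance $1/|uv|$ from the line just mentioned, which forces
the third vertices to be at least $|uv|$ apart. If $uv$ is neither a link nor
a break of $\sig$, then it contains a further point of $P$. This point splits
any of our triangles into two unit triangles, so it is the midpoint of $uv$
and an interior point of $\sig$. It follows that
\begin{equation}\label{e:T2-upper}
  T_2 \le E+2B+2I = T+G+2B+2I.
\end{equation}

Comparing \eqref{e:T2-lower} with \eqref{e:T2-upper}, and then using
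Claim~\ref{m:I}, we get
\begin{align*}
  K &\le 2T+X_0+X_1-2X_3+3G+6B+5I \\
    &\le 2T+X_0+X_1+3X_3+13G+11B+5B_1.
\end{align*}
It remains to observe that $X_0+X_1\le S$ by \eqref{e:X}, and
$3X_3+13G\le 13(S-R)$ by \eqref{e:G}.
\end{proof}

\subsection*{Comparison with the defects}

\begin{claim}\label{m:local}
We have $14S-13R+11B+5B_1\le 14\Delta$.
\end{claim}

\begin{proof}
An outer flank contributes $11(m-1)$ to the left-hand side, and $14m(m-1)$ to
the right-hand side. The rest of the left-hand side is $\sum c(\sig)$, where
  $$ c(\sig) := 14e(s'-b')+(e+11+5\chi)\,b', $$
with $\chi=1$ if $i\ge 1$, and $\chi=0$ otherwise. We show that
$c(\sig)+c(\sig')$ is at most $14$ times the defect \eqref{e:defect} of the
strip.

Since $e\le m-1$, and since $\chi=1$ implies $m\ge 3$, the coefficient
$e+11+5\chi$ is equal to $11$ if $m=1$, and is at most $6m$ if $m\ge 2$.
Hence, if $e=0$ or $s'\le b'$, then $c(\sig)\le 14b'm$.

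Otherwise $e\ge 1$, and each of the $b'+1$ runs of $\sig'$ is a single point.
In this case $m\ge 2$ and $m'=b'+1$, whence
  $$ e \le m-1 = b'+(m-m') \le b'+(m-m')^2 $$
and
  $$ c(\sig) \le 14e+6mb' \le 14(m-m')^2+(14+6m)b'
                                              \le 14(m-m')^2+14b'm. $$
As $e'=0$ here, the opposite flank falls under the previous case. Thus the
term $14(m-m')^2$ is needed for at most one of the two flanks of the strip,
and the claim follows.
\end{proof}

\begin{claim}\label{m:K-lower}
We have $K\ge 3T-5\Delta$.
\end{claim}

\begin{proof}
Consider a row $\lam$ with $m$ points. Let $p$ and $q$ be the numbers of
points on the two neighbouring parallel rows, a missing row being counted as
having no points. Let $\delta_-$ and $\delta_+$ be the defects of the strips,
or of the outer flank, on the respective sides of $\lam$. We show that
\begin{equation}\label{e:row}
  p(p-1)+q(q-1)-K(\lam) \le 3(\delta_-+\delta_+).
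\end{equation}

\medskip
\paragraph{Case I: $\lam$ is regular}
Let $\beta$ and $\gamma$ be the numbers of breaks of the two flanks facing
$\lam$, so that $K(\lam)=(p-1-\beta)q+(q-1-\gamma)p$. The left-hand side of
\eqref{e:row} is then $(p-q)^2+\beta q+\gamma p$. By \eqref{e:defect}, we
have $\delta_-\ge(p-m)^2+\beta m$ and $\delta_+\ge(q-m)^2+\gamma m$, and
\eqref{e:row} follows from \eqref{e:i}.

\medskip
\paragraph{Case II: $\lam$ belongs to two strips of different widths}
The spacing imposed on the points of $\lam$ by the narrower strip shows that
$\lam$ has no links in the wider one. Assuming that the wider strip is on the
side of $q$, we have $\delta_-\ge(p-m)^2$ and $\delta_+\ge(q-m)^2+(m-1)q$.
Now \eqref{e:row} is obtained by adding \eqref{e:ii} and \eqref{e:iii}.

\medskip
\paragraph{Case III: $\lam$ has an outer flank}
Since $P$ is not collinear, we may assume that $p\ge 1$ and $q=0$. Then
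$\delta_-\ge(p-m)^2$ and $\delta_+=m(m-1)$, and \eqref{e:row} follows from
\eqref{e:ii}.

\medskip
Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ is the total defect of the
strips, and $\Delta_2$ is that of the outer flanks. The sum of
$p(p-1)+q(q-1)$ over all rows equals the sum of $m(m-1)$ over all inner
flanks, which is $3T+\Delta_1$ by \eqref{e:3T} and \eqref{e:defect}. The sum
of $\delta_-+\delta_+$ over all rows is $2\Delta_1+\Delta_2$. Summing
\eqref{e:row}, we thus get
  $$ K \ge 3T+\Delta_1-3(2\Delta_1+\Delta_2) \ge 3T-5\Delta, $$
as wanted.
\end{proof}

Claims~\ref{m:K-upper}--\ref{m:K-lower} give
$3T-5\Delta\le K\le 2T+14\Delta$. Hence, by \eqref{e:Delta},
  $$ T \le 19\Delta = 38n(n-1)-57T; $$
that is, $T\le\frac{19}{29}\,n(n-1)$. Theorem~\ref{t:upper} is proved.

\end{document}
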